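\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\np}{\nabla^{\parallel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\se}{\mathsf{e}}

\begin{document}

\title{Sharp Bochner Inequalities on Path Space\\ and the Need for an Upper Ricci Bound}
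\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Haslhofer--Naber Bochner formula for martingales to a family of formulas depending on a function of time. Choosing this function to solve a Riccati equation, we obtain the optimal dimension-free constant in the Poincar\'e, log-Sobolev and Hessian estimates on path space, for every bound $K_1\le\Ric\le K_2$ and every time horizon. We then show that the upper bound cannot be dropped, even in dimension two: there is a complete surface with curvature bounded below whose path space has no spectral gap, for any base point and any horizon.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much control the Ricci curvature of a manifold gives over the Poincar\'e and log-Sobolev inequalities on its path space. Under a two-sided bound we find the best constant. Under a lower bound alone we show that there need not be any constant.

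\subsection{Background on Ricci Curvature and Path Space}

\noindent\textbf{Inequalities on path space.}
All manifolds are connected and complete, with Ricci curvature bounded below. Let $X_t$ be Brownian motion on $M$ with generator $\frac12\Delta$, started at $x$. Let $\Gamma_x$ be its law and $P_t:T_{X_t}M\to T_xM$ stochastic parallel transport. Fix $T>0$. A cylinder function is a function $F=f(X_{t_1},\dots,X_{t_k})$ with $0<t_1<\dots<t_k\le T$, where $f$ is smooth and constant outside a compact set. Its parallel gradient and its energy are
\[
\np_sF=\sum_{t_j\ge s}P_{t_j}\nabla^{(j)}f,\qquad \cE(F)=E\int_0^T|\np_sF|^2\,ds .
\]
The spectral gap of the Ornstein--Uhlenbeck operator is $\gap(M,x,T)=\inf\cE(F)/\Var F$, the infimum being over nonconstant cylinder functions. A log-Sobolev inequality $\Ent F^2\le 2C\,\cE(F)$ implies $\gap\ge 1/C$.

When the Ricci curvature is bounded, the gap is positive by Fang \cite{Fa}, and the log-Sobolev inequality is due to Aida--Elworthy \cite{AE} and Hsu \cite{Hs}; see also \cite{CHL}. Naber \cite{Na} characterized the bound $|\Ric|\le\kappa$ by estimates on path space and obtained $C=\frac12(1+e^{\kappa T})$. Haslhofer and Naber \cite{HN} derived these estimates from a Bochner formula for martingales, and strengthened them by a Hessian term. For $K_1\le\Ric\le K_2$, the best constants we know of are those of Fang--Wu \cite{FW} and Cheng--Thalmaier \cite{CT}. They start from the log-Sobolev inequality for the damped gradient and estimate a Volterra operator by the Cauchy--Schwarz inequality. A Volterra operator also governs the gap for Gaussian processes \cite{WW}.\\

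\noindent\textbf{Two questions.} These results leave open the following.

\medskip
\emph{What is the optimal constant? Is the upper bound on the Ricci curvature needed at all?}
\medskip

\noindent The second question is formulated in \cite[Section 1]{FW}. A lower bound is enough for the heat kernel measure, and no bound is needed for the damped gradient \cite{CW}. The converse implications in \cite{Na,HN} do not answer the question, although they have been read that way. They use a whole family of time-localized inequalities with asymptotically sharp constants. The plain Poincar\'e inequality does hold on some manifolds with unbounded Ricci curvature \cite{CW}. Counterexamples are known on loop spaces \cite{Eb}, but we are not aware of one on path space.

\subsection{A Family of Bochner Formulas for Martingales}

The formula of \cite{HN} describes the evolution of $\int_0^t|\np_sF_t|^2ds$, where $F_t=E_t[F]$ is the martingale induced by $F$. We change the norm. Given a $C^1$ function $p:(0,T)\to(0,\infty)$, and a function $Y$ on $[0,t]$ with values in a Euclidean space, put
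\begin{equation}\label{e:norm}
\|Y\|_t^2=\min_v\Big\{\int_0^t|Y_s-v|^2ds+p(t)|v|^2\Big\}
=\int_0^t|Y_s|^2ds-\frac1{t+p(t)}\Big|\int_0^tY_s\,ds\Big|^2 .
\end{equation}
We write $\Ric_t$ for the Ricci tensor at $X_t$, transported to $T_xM$.

\begin{theorem}[Bochner formula]\label{t:bochner}
Let $F$ be a cylinder function, and put
\[
\Phi_t=\|\np_\cdot F_t\|_t^2,\qquad u_t=\np_tF_t,\qquad v_t=\frac1{t+p(t)}\int_0^t\np_sF_t\,ds .
\]
Then, with $\mathcal M_t$ a local martingale,
\begin{equation}\label{e:bochner}
d\Phi_t=d\mathcal M_t+\Big(\|\np_t\np_\cdot F_t\|_t^2+|u_t-v_t|^2+p'|v_t|^2+p\,\Ric_t(u_t,v_t)\Big)dt .
\end{equation}
\end{theorem}

The limit $p\to\infty$ gives back the formula of \cite{HN} for the Malliavin gradient. For finite $p$ the last three terms form a quadratic form in just two vectors, and $p$ can be chosen to make it as positive as possible.

\subsection{Sharp Estimates under Two-Sided Bounds}

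\noindent\textbf{The constant.} Given $K_1\le K_2$, let $m(p)=\max_{j=1,2}|1-\frac12K_jp|$. Unless $K_1=K_2\ge0$, there is a unique $\mu\in(0,\min_{p\ge0}m(p))$ satisfying the first equation below, and we define $\Lambda=\Lambda(K_1,K_2,T)$ by the second:
\begin{equation}\label{e:Lambda}
\int_0^\infty\frac{\mu^2\,dp}{m(p)^2-\mu^2}=T,\qquad \Lambda=\frac1{1-\mu^2}.
\end{equation}
In \eqref{e:norm} we use the solution of
\begin{equation}\label{e:riccati}
1+p'=\mu^{-2}m(p)^2,\qquad p(0)=0,
\end{equation}
which blows up exactly at time $T$. If $K_1=K_2=K>0$ we take instead $\mu=0$, $\Lambda=1$ and $p\equiv2/K$. We set $\Lambda(0,0,T)=1$; the estimates in this Ricci-flat case are those of \cite{HN}.

\begin{theorem}[Sharp Bochner inequality and Hessian estimates]\label{t:sharp}
Suppose $K_1\le\Ric\le K_2$ with $(K_1,K_2)\ne(0,0)$. Let $\omega(t)=\Lambda p(t)/(t+p(t))$, which is positive, and is at least $1$ if $K_1\le 0$. Then for every $x\in M$ and every cylinder function $F$ the following hold.
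\begin{enumerate}[(S1)]
\item The process $\Phi_t-\Lambda^{-1}F_t^2$, $0<t<T$, is a submartingale, with drift at least $\|\np_t\np_\cdot F_t\|_t^2$.
\item We have
\[
\Var F+E\int_0^T\!\!\int_0^t\omega(t)\,|\np_t\np_sF_t|^2\,ds\,dt\le\Lambda\,\cE(F).
\]
\item We have $\Ent F^2\le2\Lambda\,\cE(F)$. If $G=F^2$ has a positive lower bound, then moreover
\[
\Ent F^2+\frac12E\int_0^T\!\!\int_0^t\omega(t)\,G_t\,|\np_t\np_s\log G_t|^2\,ds\,dt\le2\Lambda\,\cE(F).
\]
\end{enumerate}
Conversely, let $K_1+K_2\ge0$. If (S1) holds for a single $x$, a single $T$ and all $F$, then $K_1\le\Ric\le K_2$ on all of $M$.
\end{theorem}

\begin{theorem}[Optimality]\label{t:optimal}
For all $K_1\le K_2$ and $T>0$,
\[
\inf\big\{\gap(M,x,T):\ K_1\le\Ric_M\le K_2,\ x\in M\big\}=\Lambda(K_1,K_2,T)^{-1},
\]
where $M$ ranges over manifolds of all dimensions. In particular, $\Lambda$ cannot be lowered in (S2) or (S3), even after discarding the Hessian terms.
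\end{theorem}

\noindent\textbf{Comparison with earlier constants.} The integral in \eqref{e:Lambda} is elementary, and gives the following.
\begin{itemize}
\item If $K_1=-\kappa<0$ and $K_2\le\kappa$, then
\[
\Lambda=\cosh^2\theta,\qquad\text{where }\ \theta\tanh\theta=\kappa T/2 .
\]
This is asymptotic to $\frac14e^{\kappa T}$ as $T\to\infty$. The estimates of \cite{Na,HN} carry the weight $e^{\kappa T/2}\cosh(\kappa s/2)$, which yields the constant $\frac12(1+e^{\kappa T})$.
\item If $K_1=0<K_2$, then $K_2T=4(\Lambda-1)+2\mu\operatorname{artanh}\mu$. Hence $\Lambda\le1+K_2T/4$, and $\Lambda\sim K_2T/4$ as $T\to\infty$. The bounds of \cite{FW,CT} grow quadratically.
\item If $K_1>0$, then $\Lambda$ increases to $(K_1+K_2)^2/(4K_1K_2)$ as $T\to\infty$. The explicit bounds of \cite{FW,CT} tend to $(1+K_2/K_1)^2$. On a positive Einstein manifold, the log-Sobolev inequality holds with the Gaussian constant $2$ for all $T$.
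\end{itemize}

\subsection{Failure of the Spectral Gap under Lower Bounds}

The examples behind Theorem \ref{t:optimal} have large dimension. One might therefore hope that in a fixed dimension the upper bound becomes unnecessary. This is false already for surfaces.

\begin{theorem}[A lower bound does not suffice]\label{t:nogap}\leavevmode
\begin{enumerate}[(N1)]
\item For every $n\ge2$ and $\kappa>0$ there is a smooth complete manifold $M^n$ with sectional curvature at least $-\kappa$ such that $\gap(M,x,T)=0$ for all $x$ and $T$. Thus neither the Poincar\'e nor the log-Sobolev inequality holds on its path space, with any constant.
\item For every $T$, the infimum of $\gap(M,x,T)$ over closed surfaces of nonnegative curvature is zero.
\item On Hamilton's cigar $dr^2+\tanh^2\!r\,d\theta^2$, based at the tip, $(1+T/2)^{-1}\le\gap\le T^{-1/30}$ for all large $T$.
\end{enumerate}
\end{theorem}

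The idea is as follows. On a thin cigar, Brownian motion resembles reflecting Brownian motion on a half-line. The curvature at the tip is so large that there are functions of negligible size whose parallel gradient has size one. We subtract such functions from an approximate local time at the tip. This cancels almost all of its gradient and barely changes its variance.

\begin{remark}
We do not determine the optimal constant in a fixed dimension, or the true exponent in (N3). If weighted manifolds are allowed, with $\Ric+\nabla^2V$ in place of $\Ric$, then Section \ref{ss:plane} shows that $\Lambda$ cannot be lowered even on the Euclidean plane.
\end{remark}

Section \ref{s:prelim} collects what we use from earlier work. Theorems \ref{t:bochner} and \ref{t:sharp} are proved in Section \ref{s:bochner}, and Theorem \ref{t:optimal} in Section \ref{s:optimal}. Section \ref{s:nogap} contains the proof of Theorem \ref{t:nogap}; apart from the lower bound in (N3), it is independent of Sections \ref{s:bochner} and \ref{s:optimal}.

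\section{Preliminaries}\label{s:prelim}

\subsection{Martingales and the parallel gradient}

Let $W_t=\int_0^tP_a\circ dX_a$ be the anti-development, a Brownian motion in $T_xM$. For a smooth vector field $V$, It\^o's formula reads
\begin{equation}\label{e:ito}
d\big(P_tV(X_t)\big)=P_t\nabla_{P_t^{-1}dW_t}V+\tfrac12P_t\Delta V\,dt .
\end{equation}
We also use Bochner's identity $\Delta\nabla f=\nabla\Delta f+\Ric(\nabla f)$.

If $F$ is a cylinder function and $t_j<t<t_{j+1}$, then $F_t=f_t(X_{t_1},\dots,X_{t_j},X_t)$. The partial gradients of $f_t$ are uniformly bounded, by the gradient estimate for the heat flow under a lower Ricci bound. As in \cite{HN}, $\np_t\np_sF_t$ is obtained by differentiating these partial gradients covariantly in the last variable, transporting to $T_xM$, and summing over the times $\geq s$. We use the martingale representation theorem and the evolution of the parallel gradient from \cite[Sections 3 and 4]{HN}:
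\begin{equation}\label{e:HN}
dF_t=\langle\np_tF_t,dW_t\rangle,\qquad
d\np_sF_t=\langle\np_t\np_sF_t,dW_t\rangle+\tfrac12\Ric_t(\np_tF_t)\,dt\quad(t>s).
\end{equation}

The quantity $\gap(M,x,T)$ is unchanged if the metric and $T$ are multiplied by the same constant. By approximation, it is also unchanged if we allow compactly supported Lipschitz functions $f$.

\subsection{A heat kernel estimate}

Suppose $\Ric\ge-\kappa$ on $M^n$, and let $H_t(x,y)$ be the heat kernel. Then
\begin{equation}\label{e:heat}
|\nabla_y\log H_{T/2}(x,y)|\le C(1+d(x,y)),\qquad C=C(n,\kappa,T).
\end{equation}
Indeed, let $\mathsf v$ be the volume of $B(x,1)$. The Li--Yau estimates \cite{LY} and volume comparison give $H_t(x,y)\le C/\mathsf v$ for $T/4\le t\le T/2$, and $H_{T/2}(x,y)\ge(C\mathsf v)^{-1}e^{-Cd(x,y)^2}$. Now apply Hamilton's estimate, proved for complete manifolds in \cite{Ko}, starting from time $T/4$. It states that a solution $0<w\le A$ of $\partial_tw=\Delta w$ satisfies $t|\nabla\log w|^2\le(1+2\kappa t)\log(A/w)$.

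\subsection{The Riccati equation}

Exclude the case $K_1=K_2\ge0$. Then $m$ is Lipschitz, grows linearly, and has a positive minimum on $[0,\infty)$, which is at most $m(0)=1$. The integral in \eqref{e:Lambda} is continuous and strictly increasing in $\mu$. It tends to $0$ as $\mu\to0$ and to $\infty$ as $\mu\to\min m$. So $\mu$ is well defined, and the solution of \eqref{e:riccati} increases from $0$ to $\infty$ on $[0,T)$.

If $K_1\le0$, then $m\ge1$. Hence $p(t)\ge(\mu^{-2}-1)t=t/(\Lambda-1)$, which says that $\omega\ge1$.

\section{The Bochner formula and the sharp estimates}\label{s:bochner}

Write $Y_s=\np_sF_t$ and $A_s=\np_t\np_sF_t$, and let $\langle\cdot,\cdot\rangle_t$ be the inner product of \eqref{e:norm}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:compare}
\frac{p}{t+p}\int_0^t|Y_s|^2ds\le\|Y\|_t^2\le\int_0^t|Y_s|^2ds,
\end{equation}
and the same holds for $A$.

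\subsection{Proof of Theorem \ref{t:bochner}}

Put $N=\int_0^t|Y_s|^2ds$, $S=\int_0^tY_s\,ds=(t+p)v$ and $\bar A=\int_0^tA_s\,ds$. The integrands are step functions of $s$, so we may integrate \eqref{e:HN} in $s$. We get
\begin{align*}
dN&=2\int_0^t\langle Y_s,A_s\,dW_t\rangle\,ds+\Big(|u|^2+\int_0^t|A_s|^2ds+\Ric_t(u,S)\Big)dt,\\
dS&=\bar A\,dW_t+\big(u+\tfrac t2\Ric_t\,u\big)dt .
\end{align*}
The second equation implies
\[
d\frac{|S|^2}{t+p}=2\langle v,\bar A\,dW_t\rangle+\Big(\frac{|\bar A|^2}{t+p}+2\langle u,v\rangle+t\,\Ric_t(u,v)-(1+p')|v|^2\Big)dt .
\]
Subtracting this from $dN$ gives \eqref{e:bochner}, with $d\mathcal M_t=2\langle Y,A\,dW_t\rangle_t$. \qed

\subsection{Proof of (S1) and (S2)}

By \eqref{e:bochner} and \eqref{e:HN}, the drift of $\Phi_t-\Lambda^{-1}F_t^2$ is $\|A\|_t^2+Q_t(u,v)$, where
\[
Q_t(u,v)=\mu^2|u|^2-2\big\langle(\Id-\tfrac p2\Ric_t)u,v\big\rangle+(1+p')|v|^2 .
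\]
In all cases $1+p'>0$ and $\mu^2(1+p')=m(p)^2$. Therefore
\begin{equation}\label{e:Q}
Q_t\ge0\ \text{ as a quadratic form}\quad\Longleftrightarrow\quad\|\Id-\tfrac p2\Ric_t\|_{\rm op}\le m(p).
\end{equation}
The condition on the right follows from $K_1\le\Ric\le K_2$. The process is bounded, so it is a true submartingale. This proves (S1).

Since $\Phi_t\le Ct$, localization and monotone convergence give
\[
\Lambda^{-1}\Var F_t+E\int_0^t\|\np_a\np_\cdot F_a\|_a^2\,da\le E\Phi_t\le E\int_0^t|\np_sF_t|^2ds .
\]
As $t\to T$ the right side tends to $\cE(F)$. Now \eqref{e:compare} yields (S2).

\subsection{Proof of (S3)}

Let $G=F^2$ have a positive lower bound, and form $\Phi,u,v,Y,A$ from $G$. The drift of $G_t\log G_t$ is $|u|^2/(2G_t)$. By It\^o's formula, the drift of $\Phi_t/G_t-2\Lambda^{-1}G_t\log G_t$ is therefore
\[
\frac{\|A\|_t^2+Q_t}{G_t}-\frac{2\langle Y,Au\rangle_t}{G_t^2}+\frac{\Phi_t|u|^2}{G_t^3}
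=G_t\Big\|\frac A{G_t}-\frac{Y\otimes u}{G_t^2}\Big\|_t^2+\frac{Q_t}{G_t}
\ge G_t\|\np_t\np_\cdot\log G_t\|_t^2 .
\]
We integrate as before and use $|\np_sG|^2/G=4|\np_sF|^2$. This gives
\[
2\Lambda^{-1}\Ent G+E\int_0^TG_t\|\np_t\np_\cdot\log G_t\|_t^2\,dt\le4\,\cE(F),
\]
and \eqref{e:compare} yields the second inequality of (S3). For general $F$, apply it to $(F^2+\delta)^{1/2}$ and let $\delta\to0$.

\subsection{Proof of the Converse Implication}

Suppose that $\Ric$ has an eigenvalue $\rho\notin[K_1,K_2]$ at some point $y$. We claim that $|1-\frac12\rho p(t_0)|>m(p(t_0))$ for some $t_0\in(0,T)$. If $K_1=K_2$, this holds for every $t_0$. Otherwise $p$ takes all positive values. We then take $p(t_0)$ small if $\rho<K_1$, and large if $\rho>K_2$; the latter works because $K_2\ge|K_1|$.

By \eqref{e:Q} there are $u,v\in T_yM$ with $Q_{t_0}(u,v)<0$. Choose $f_1,f_2\in C_c^\infty(M)$ with
\[
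\nabla f_1(y)=\frac{t_0+p(t_0)}{t_0}\,v-u,\qquad\nabla f_2(y)=u,\qquad\nabla^2f_2(y)=0,
\]
and let $F=f_1(X_{t_0})+f_2(X_{t_0+\tau})$. Take $\tau$ small. With positive probability, on $[t_0,t_0+\tau]$ the path stays close to $y$ and parallel transport stays close to the identity. On this event $A$ is small, and $(u_t,v_t)$ is close to $(u,v)$ up to a common isometry. So the drift $\|A\|_t^2+Q_t$ is negative there, contradicting (S1). This completes the proof of Theorem \ref{t:sharp}. \qed

\section{Optimality of the constant}\label{s:optimal}

The lower bound in Theorem \ref{t:optimal} is (S2), or \cite{HN} in the Ricci-flat case. Testing with $f(X_t)$ as $t\to0$ shows that $\gap\le1$ on every manifold. This settles the case $K_1=K_2\ge0$, which we exclude from now on.

Fix $\Lambda'<\Lambda$. We first find a Gaussian process with Poincar\'e constant greater than $\Lambda'$. We then approximate it by a diffusion on a weighted plane, and finally by Brownian motion on a manifold.

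\subsection{The extremal curvature profile}

Choose $\rho(t)\in\{K_1,K_2\}$ with $|1-\frac12\rho(t)p(t)|=m(p(t))$. Define $y$ and $u$ on $[0,T)$ by
\[
y(0)=1,\qquad y'=-\tfrac12\rho u,\qquad u=-\mu^{-2}(1-\tfrac12\rho p)\,y,
\]
and put $z=py$ and $h=u+y$. Then $u=-\mu^{-2}(y-\frac12\rho z)$, and \eqref{e:riccati} gives $z'=-h$. So $(y,z)$ solves a linear system with bounded coefficients and stays bounded. Consequently $y=z/p\to0$ as $t\to T$. In particular $u\not\equiv0$, and
\begin{equation}\label{e:volterra}
h(t)=u(t)+\frac12\int_t^T\rho\,u .
\end{equation}
Moreover
\[
h^2+(yz)'=u^2+u\,(y-\tfrac12\rho z)=\Lambda^{-1}u^2,
\]
and $yz$ vanishes at both endpoints. Hence $\int u^2=\Lambda\int h^2$.

The solution $u\in L^2$ of \eqref{e:volterra} depends continuously on $h\in L^2$ and on uniformly bounded $\rho\in L^2$. We may therefore keep the inequality $\int u^2>\Lambda'\int h^2$ while arranging two things. First, $h(s)=\sum_{t_j\ge s}c_j$ is a step function. Second, $\rho$ is smooth, with values in $(K_1,K_2)$ if $K_1<K_2$.

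Let $\xi$ solve $d\xi=dB-\frac12\rho(t)\xi\,dt$ with $\xi_0=0$. Then $\sum c_j\xi_{t_j}=\int u\,dB$, since $u(t)=\sum_{t_j\ge t}c_j\exp(-\frac12\int_t^{t_j}\rho)$ solves \eqref{e:volterra}. Thus
\begin{equation}\label{e:gauss}
\Var\sum c_j\xi_{t_j}>\Lambda'\int_0^Th^2 .
\end{equation}

\subsection{A weighted plane}\label{ss:plane}

We use one coordinate as a clock. If $K_1<K_2$, fix a nonzero $K\in(K_1,K_2)$. Choose $b\in C_c^\infty(\dR)$ such that $K+b$ takes values in $(K_1,K_2)$ and
\[
K+b(e^{-Kt/2})=\rho(t)\qquad(0\le t\le T).
\]
If $K_1=K_2<0$, let $K=K_1$ and $b=0$.

Given $\delta,R>0$, choose $U\in C_c^\infty(\dR)$ with $U(a)=a^2/2$ on $[-R,R]$ and $-\delta\le U''\le1$. On $\dR^2$ put
\[
\varphi(z)=b(z_1/N)\,U(z_2),\qquad V(z)=\tfrac K2|z|^2+\varphi(z).
\]
Then $\nabla^2V=\operatorname{diag}(K,K+bU'')+O(1/N)$. Fix $\delta$ small. If $K_1<K_2$, then for $N$ large depending on $R$, the eigenvalues of $\nabla^2V$ lie in a compact subinterval of $(K_1,K_2)$.

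Consider the diffusion with generator $\frac12(\Delta-\nabla V\cdot\nabla)$, started at $(N,0)$. As $N\to\infty$, the process $z_1(t)/N$ tends uniformly in probability to $e^{-Kt/2}$. The second coordinate satisfies
\[
dz_2=dB-\tfrac12\big(Kz_2+b(z_1/N)U'(z_2)\big)dt .
\]
So $z_2$ converges in law to $\xi$ if we let first $N\to\infty$ and then $R\to\infty$. Variance is lower semicontinuous under convergence in law. By \eqref{e:gauss} we can therefore fix $R$ and $N$ with
\begin{equation}\label{e:plane}
\Var\sum c_jz_2(t_j)>\Lambda'\int_0^Th^2 .
\end{equation}

\subsection{Proof of Theorem \ref{t:optimal}}

We remove the weight by a warped product with a fibre of large dimension, a device used for instance in \cite{Lo}. Let $c=K/(q+1)$, and consider the simply connected space form of dimension $q+2$ and curvature $c$. It has $\Ric=K$. Let $z_1,z_2$ be two linear coordinates in its standard model as a sphere or hyperboloid, so that
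\[
\langle\nabla z_j,\nabla z_k\rangle=\delta_{jk}-cz_jz_k,\qquad\nabla^2z_j=-cz_jg .
\]
Where $c|z|^2<1$, the metric is $g_B+(1-c|z|^2)g_Y$. Here $B$ is a surface with coordinates $z$, the fibre $Y$ has dimension $q$, and both have curvature $c$. For large $q$, let $M_q$ be the complete manifold obtained by changing the warping function to
\[
w=(1-c|z|^2)^{1/2}e^{-\varphi(z)/q}.
\]

Outside $\{z\in\operatorname{supp}\varphi\}$ the metric is unchanged. On compact sets of the $z$-plane, $g_B$ converges smoothly to the Euclidean metric and $q\log w$ converges smoothly to $-V$, as $q\to\infty$. The Ricci tensor of $M_q$ has no mixed terms. On the base and on unit fibre vectors it equals, respectively,
\[
c\,g_B-q\frac{\nabla^2w}w\ \longrightarrow\ \nabla^2V,\qquad
\frac{(q-1)c}{w^2}-\frac{\Delta_Bw}w-(q-1)|\nabla\log w|^2\ \longrightarrow\ K .
\]
Hence $K_1\le\Ric\le K_2$ for large $q$.

Start Brownian motion at a point $x$ with $z(x)=(N,0)$. We have $\Delta z_j=-(q+2)cz_j-\langle\nabla\varphi,\nabla z_j\rangle$. So $z(X_t)$ is a diffusion whose coefficients have uniformly linear growth and converge locally uniformly to those of Section \ref{ss:plane}. It therefore converges in law to that diffusion, with bounded second moments.

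Next we claim that
\begin{equation}\label{e:almostparallel}
|\nabla^2z_2|^2+|\Delta\nabla z_2|^2\le o(1)\,(1+|z|^2)\qquad\text{on }M_q .
\end{equation}
Away from the support of $\varphi$ this follows from $\nabla^2z_2=-cz_2g$. On the support, all $q+2$ eigenvalues of $\nabla^2z_2$ are $O(1/q)$, and
\[
\Delta\nabla z_2=\nabla\Delta z_2+\Ric(\nabla z_2)\longrightarrow-\nabla\partial_2V+\nabla\partial_2V=0 .
\]
By \eqref{e:ito} and \eqref{e:almostparallel}, $P_t\nabla z_2(X_t)-\nabla z_2(x)\to0$ in $L^2$. Also $|\nabla z_2(x)|=1$. Thus $F=\sum c_jz_2(X_{t_j})$ satisfies $\cE(F)\to\int h^2$, while $\liminf\Var F>\Lambda'\int h^2$ by \eqref{e:plane}. If $K<0$ we cut off $F$ to obtain a cylinder function. It follows that $\gap(M_q,x,T)<1/\Lambda'$ for large $q$. \qed

\section{Surfaces with small spectral gap}\label{s:nogap}

\subsection{Calculus on a thin cigar}

Let $\cC_\eps$ be Hamilton's cigar \cite{Ha} at scale $\eps$, that is, $\dR^2$ with the metric $dr^2+\eps^2\tanh^2(r/\eps)\,d\theta^2$. Throughout, $\eps$ is small, the constants $C,c>0$ do not depend on it, and
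\[
\eta=\eps^{1/7},\qquad R=\log(1/\eps).
\]
Multiplication by $i$ denotes rotation by a right angle. Put
\[
\chi=\cosh^{-2}(r/\eps),\qquad Z=\eps^{-1}\tanh(r/\eps)\,\partial_r,\qquad\se=e^{-i\theta}\partial_r .
\]
The unit vector field $\se$ is smooth across the tip. Direct computation gives
\begin{equation}\label{e:cigar}
\tfrac12\Ric=\nabla Z=\eps^{-2}\chi\,\Id,\qquad\nabla\chi=-2\chi Z,\qquad\nabla_w\se=-\langle iZ,w\rangle\,i\se,\qquad|Z|\le\eps^{-1}.
\end{equation}

We work with paths on $[0,1]$ with a free starting point. Let $\fm=\tanh(r/\eps)\,dr\,d\theta/2\pi$, which is a multiple of the area measure, and let $\bP=\int\Gamma_y\,d\fm(y)$. This $\sigma$-finite measure is stationary and reversible. Integration against it is denoted by $\bE$.

Cylinder functions may now depend on $X_0$. We let the parameter in $\np_s$ range over $[-1,1]$, so that for $s<0$ every point is differentiated, including $X_0$. We identify $T_{X_0}\cC_\eps$ with $\mathbb C$ by means of $\se$. Let $\DD$ be the closure of the cylinder functions for the squared norm
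\[
\bE\Big[F^2+\int_{-1}^1|\np_sF|^2ds\ ;\ r(X_0)\le2R\Big].
\]
We take the closure of the graph, so each element of $\DD$ comes with a gradient. Let $\DD_t$ be the closure of the cylinder functions depending only on times $\le t$. The space $\DD$ is stable under composition with $C^1$ Lipschitz functions, under multiplication by bounded elements with bounded gradient, and under Bochner integration. The usual rules of differentiation hold.

The next formula is a standard one (compare \cite{FM,CM}). We include the proof, because we need to know that the integral is a limit of cylinder functions.

\begin{lemma}\label{l:integral}
Let $V$ be a smooth vector field with $V$ and $\nabla V$ bounded, and let $\alpha\in L^2([0,1];\DD)$ with $\alpha_t\in\DD_t$. Put $u_t=\alpha_tP_tV(X_t)$ for $t\geq0$ and $u_t=0$ for $t<0$. Then $F=\int_0^1\langle u_t,dW_t\rangle$ belongs to $\DD$, and
\begin{multline*}
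\langle\np_sF,w\rangle=\langle u_s,w\rangle+\frac12\int_{s\vee0}^1\Ric_t(u_t,w)\,dt\\
+\int_{s\vee0}^1\Big\langle\langle\np_s\alpha_t,w\rangle P_tV+\alpha_tP_t\nabla_{P_t^{-1}w}V,\ dW_t\Big\rangle .
\end{multline*}
\end{lemma}

\begin{proof}
First let $V=\nabla f$ with $f\in C_c^\infty$, and let $\alpha_t=\alpha1_{(a,b]}(t)$ for a cylinder function $\alpha\in\DD_a$. Then
\[
F=\alpha\Big(f(X_b)-f(X_a)-\frac12\int_a^b\Delta f(X_t)\,dt\Big)\in\DD .
\]
The formula follows by differentiating this expression and applying \eqref{e:ito} and Bochner's identity to $\nabla f$. Sums of such processes are dense among the admissible ones. By the It\^o isometry, $F$ and the right side of the formula depend continuously on $\alpha$. This proves the lemma for $V=\nabla f$.

A compactly supported $V$ is a finite sum of fields $f_1\nabla f_2$, and we may absorb $f_1(X_t)$ into $\alpha_t$. The general case follows by a cutoff.
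\end{proof}

The soliton structure of the cigar gives a pointwise bound for the derivative of parallel transport. Write $Z_t=P_tZ(X_t)$. By \eqref{e:cigar}, and because $iZ$ is divergence free,
\[
P_t\se(X_t)=e^{i\phi_t},\qquad\phi_t=-\int_0^t\langle iZ_a,dW_a\rangle .
\]
By \eqref{e:ito} and \eqref{e:cigar} we have $dZ_t=\eps^{-2}\chi\,(dW_t-Z_t\,dt)$. Lemma \ref{l:integral} now shows that $\phi_t\in\DD_t$, and that for $0<s<t$
\[
\np_s\phi_t=-iZ_s+i\int_s^t\eps^{-2}\chi\,(dW_a-Z_a\,da)=i(Z_t-2Z_s).
\]
For $s<0$ we get $i(Z_t-Z_0)$ in the same way. Thus
\begin{equation}\label{e:holonomy}
|\np_s\phi_t|\le3/\eps .
\end{equation}

For an interval $I\subset[0,1]$ define
\[
\lambda(I)=\eps^{-1}\int_I\chi(X_t)^2dt,\qquad N(I)=\eps\int_I\chi(X_t)\,dW_t\in\mathbb C .
\]
The measure $\lambda$ plays the role of local time at the tip. Its density $\dot\lambda_t$ satisfies
\begin{equation}\label{e:lambda}
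|\np_s\dot\lambda_t|\le4\eps^{-1}\dot\lambda_t,\qquad\bE\,\dot\lambda_t=\tfrac14 .
\end{equation}
The next lemma says that $N(I)$ is tiny, while its gradient is close to a multiple of the identity that need not be small.

\begin{lemma}\label{l:N}
The components of $N(I)$ lie in $\DD$, and $\np_sN(I)=\lambda(I\cap[s,1])\,\Id+D_s(I)$, where
\[
\bE\sup_I|N(I)|^2\le C\eps^3,\qquad\bE\sup_I|D_s(I)|^2\le C\eps .
\]
\end{lemma}

\begin{proof}
For a unit vector $w_0\in\mathbb C$ we have $\langle w_0,N(I)\rangle=\int\langle u_t,dW_t\rangle$, where
\[
u_t=1_I(t)\,\eps\chi\,w_0=1_I(t)\,P_t\big(w_0e^{-i\phi_t}\,\eps\chi\,\se\big).
\]
Apply Lemma \ref{l:integral} with $V=\eps\chi\se$ and with $V=i\eps\chi\se$. The Ricci term is exactly $\lambda(I\cap[s,1])\,w_0$. The term $u_s$ is at most $\eps\chi(X_s)$. By \eqref{e:cigar} and \eqref{e:holonomy}, the remaining term is the integral over $I\cap[s,1]$ of a process, independent of $I$, which is bounded by $C\chi(X_t)$. Since $\bE\chi(X_t)^2=\eps/4$, both estimates follow from Doob's inequality.
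\end{proof}

\subsection{Two estimates for the local time}

Fix $\psi_1\in C_c^\infty((1,2))$ with $\psi_1\ge0$ and $\int\psi_1=1$. Put
\[
\psi=\eta^{-1}\psi_1(r/\eta),\qquad b=|\nabla\psi|\le C\eta^{-2}1_{\{\eta\le r\le2\eta\}},\qquad\lambda_t=\lambda([0,t]).
\]
In this subsection we let paths run for all positive times.

\begin{lemma}\label{l:local}
If $r(y)\le2\eta$ and $\tau>0$, then
\[
E_y\big[e^{-\lambda_\tau/\eta}\big]\le\frac{C\eta}{\sqrt\tau},\qquad
E_y\Big[e^{-\lambda_\tau/\eta}\int_0^\tau b(X_t)\,dt\Big]\le C\Big(\frac\eta{\sqrt\tau}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the radial function with $h(0)=0$ and $h'=(1+\chi)\tanh(r/\eps)$. Then
\[
\Delta h=4\eps^{-1}\chi^2,\qquad|\nabla h|^2=(1-\chi^2)(1+\chi)\ge1-\chi^2,\qquad0\le h\le2r .
\]
So $h(X_t)=h(y)+M_t+2\lambda_t$, where $M$ is a martingale with $[M]_t\ge t-\eps\lambda_t$.

For the first estimate we may assume $\tau\ge\eta^2$. Let $a\le\sqrt\tau$. On the event $\{\lambda_\tau\le a\}$ we have $[M]_\tau\ge\tau/2$, and $-M_t\le4\eta+2a$ for all $t\le\tau$. Writing $M$ as a time-changed Brownian motion and using the reflection principle, we get
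\[
\Gamma_y(\lambda_\tau\le a)\le C(\eta+a)/\sqrt\tau .
\]
For $a>\sqrt\tau$ this is trivial. Integrating against $\eta^{-1}e^{-a/\eta}da$ gives the first estimate.

For the second, consider $k=2-e^{-h/4\eta}$, which takes values in $[1,2]$. On the support of $b$ we have $h\le4\eta$ and $|\nabla h|^2\ge\frac12$. Hence
\[
\tfrac12\Delta k=e^{-h/4\eta}\Big(\frac{\chi^2}{2\eps\eta}-\frac{|\nabla h|^2}{32\eta^2}\Big)\le\frac{\chi^2}{2\eps\eta}\,k-c\,b .
\]
Apply It\^o's formula to $k(X_t)e^{-\lambda_t/2\eta}$. It shows that $\Pi=\int_0^\infty b(X_t)e^{-\lambda_t/2\eta}dt$ has expectation at most $C$, from every starting point. By the Markov property, $E_y\Pi^2\le2C^2$. The quantity to be estimated is at most $E_y[e^{-\lambda_\tau/2\eta}\,\Pi]$. So the Cauchy--Schwarz inequality and the first estimate finish the proof.
\end{proof}

\subsection{The test function}

Write $r^*=\max_{0\le t\le1}r(X_t)$.

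\begin{proposition}\label{p:test}
For small $\eps$ there is a cylinder function $G$ such that
\begin{gather*}
\bE\big[G\,;\,r^*\le R\big]\ge\tfrac15,\\
\bE\Big[\int_{-1}^1|\np_sG|^2ds\,;\,r^*\le2R\Big]+\bE\big[G^2\,;\,R\le r^*\le2R\big]\le C\eps^{1/14}.
\end{gather*}
\end{proposition}

\begin{proof}
It suffices to find $G\in\DD$ satisfying these bounds with room to spare. We will correct the function $\int_{1/3}^{2/3}\psi(X_t)\,dt$. The gradient of $\psi(X_t)$ is $1_{\{s\le t\}}\Xi_t$, where $\Xi_t=P_t\nabla\psi(X_t)$. By \eqref{e:cigar} and \eqref{e:holonomy}, the components of $\Xi_t$ lie in $\DD$ and satisfy
\begin{equation}\label{e:Xi}
|\Xi_t|\le C\eta^{-2},\qquad|\np_s\Xi_t|\le C\eta^{-2}\eps^{-1}.
\end{equation}

For $t\in[\frac13,\frac23]$ and $a\in[0,\frac13]$ put
\[
I_t(a)=[t-a,t+a],\qquad S_t(a)=\exp\big(-\lambda(I_t(a))/\eta\big).
\]
Let $\pi_t=-S_t'(a)\,da+S_t(\frac13)\,\delta_{1/3}$. This is the probability measure on $[0,\frac13]$ with $\pi_t([a,\frac13])=S_t(a)$. Define
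\[
\Theta_t=\frac1\eta\int\big\langle\Xi_t,N(I_t(a))\big\rangle\,\pi_t(da),\qquad
G=\int_{1/3}^{2/3}\big(\psi(X_t)-\Theta_t\big)\,dt .
\]
Thus $\Theta_t$ uses the visits to the tip nearest to $t$, in either direction of time. The density and the atom of $\pi_t$ are bounded elements of $\DD$ with bounded gradient, so $G\in\DD$.\\

\noindent\textbf{Claim 1.} We have $|\np_sG|\le L_s+L_s'$, where $\bE(L'_s)^2\le C\eps\eta^{-6}$ and
\[
L_s=\int_{1/3}^{2/3}b(X_t)\,S_t\big(|t-s|\wedge\tfrac13\big)\,dt .
\]

Set $\sigma(a)=\lambda(I_t(a))/\eta$, so that the density of $\pi_t$ is $\sigma'e^{-\sigma}$. By \eqref{e:lambda}, the gradient of this density is at most $4\eps^{-1}(1+\sigma)\sigma'e^{-\sigma}$, and the gradient of the atom is at most $4\eps^{-1}\sigma e^{-\sigma}$. So $\np_s\pi_t$ has total variation at most $C/\eps$. Together with \eqref{e:Xi} and Lemma \ref{l:N}, this gives
\begin{equation}\label{e:Theta}
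\big|\np_s\Theta_t-\nu_t([s,1])\,\Xi_t\big|\le C\eta^{-3}\Big(\sup_I|D_s(I)|+\eps^{-1}\sup_I|N(I)|\Big)=:L_s' .
\end{equation}
Here $\nu_t$ is the measure
\[
\nu_t=\frac1\eta\int\lambda|_{I_t(a)}\,\pi_t(da)=\frac1\eta\,S_t(|t'-t|)\,1_{I_t(1/3)}(t')\,\lambda(dt').
\]
Lemma \ref{l:N} gives the bound for $L_s'$. The measure $\nu_t$ is carried by $I_t(\frac13)$, and $\nu_t(I_t(a))=1-S_t(a)$. Considering the cases $s\le t$ and $s>t$ separately, we get
\[
\big|1_{\{s\le t\}}-\nu_t([s,1])\big|\le S_t\big(|t-s|\wedge\tfrac13\big).
\]
Combining this with \eqref{e:Theta} and integrating in $t$ proves Claim 1.\\

\noindent\textbf{Claim 2.} We have $\bE L_s^2\le C\eta^{1/2}$.\\

Moving $s$ to the nearest point of $[\frac13,\frac23]$ does not decrease $L_s$, so we may assume that $s$ lies in this interval. By reversibility it suffices to treat the part $L_s^+$ of the integral where $t>s$. We have
\[
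(L_s^+)^2\le2\int_s^{2/3}b(X_t)\,S_t(t-s)\int_s^tb(X_{t'})\,dt'\,dt .
\]
Put $\tau=t-s$, so that $S_t(t-s)=e^{-\lambda([t-\tau,t])/\eta}\,e^{-\lambda([t,t+\tau])/\eta}$. Under $\bP$, given $X_t=y$, the forward and backward paths are independent Brownian motions started at $y$. Using Lemma \ref{l:local} and $\int b\,d\fm\le C/\eta$, we obtain
\begin{align*}
\bE(L_s^+)^2&\le2\int_0^{1/3}\!\!\int b(y)\,E_y\big[e^{-\lambda_\tau/\eta}\big]\,E_y\Big[e^{-\lambda_\tau/\eta}\int_0^\tau b(X_a)\,da\Big]\,d\fm(y)\,d\tau\\
&\le\frac C\eta\int_0^{1/3}\Big(\frac\eta{\sqrt\tau}\Big)^{3/2}d\tau\le C\eta^{1/2}.
\end{align*}
This proves Claim 2. Since $\eta=\eps^{1/7}$, the two claims give the required bound on the gradient.\\

It remains to estimate the size of $G$. By Lemma \ref{l:N} we have $\bE\Theta_t^2\le C\eps^3\eta^{-6}$, and also $\bP(r^*\le R)\le R$. So the contribution of $\Theta_t$ to the two remaining terms is $O(\eps)$. Next,
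\[
\bE\int_{1/3}^{2/3}\psi(X_t)\,dt=\frac13\int\psi\,d\fm\ge\frac14 .
\]
Finally, the curvature is nonnegative, so $r(X_t)$ is dominated by a two-dimensional Bessel process. Conditioning on $X_t$ as above, we get
\[
\bE\big[\psi(X_t)+\psi(X_t)^2\,;\,r^*\ge R\big]\le C\eta^{-1}e^{-R^2/8}=O(\eps).
\]
The proposition follows.
\end{proof}

\subsection{Transplanting the test function}

\begin{proposition}\label{p:transplant}
For all $\kappa\ge0$ and $T>0$ there is $\delta_0>0$ with the following property. Let $M$ be a complete surface with curvature at least $-\kappa$. Suppose that a ball $B(o,1)\subset M$ is isometric to $\{r<1\}\subset\cC_\delta$, where $\delta\le\delta_0$. If $d(x,o)\le\log^2(1/\delta)$, then
\[
\gap(M,x,T)\le\delta^{1/15}.
\]
\end{proposition}

\begin{proof}
Constants may now depend on $\kappa$ and $T$. Put $d=d(x,o)$, $\ell=\log^{-4}(1/\delta)$ and $\eps=\delta/\ell$. For the metric $\ell^{-2}g$, the ball $B(o,1)$ becomes $\{r<1/\ell\}\subset\cC_\eps$, and
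\[
\tilde X_t=X_{T/2+\ell^2t},\qquad0\le t\le1,
\]
is a Brownian motion. Let $r$ denote the rescaled distance to $o$, and let $r^*=\max r(\tilde X_t)$.

Put $R'=1/(\ell(1+d))$. Then $R'\le1/\ell$, and $R/R'\to0$ uniformly as $\delta\to0$. By \eqref{e:heat}, on $\{r<R'\}$ the density of $\tilde X_0$ with respect to $\fm$ lies between $\varrho$ and $C\varrho$, for some number $\varrho>0$. This has two consequences. First, on the event $\{r^*\le2R\}$ the law of $\tilde X$ lies between $\varrho\bP$ and $C\varrho\bP$. Second, $\varrho R'\le C$, so this event has probability at most $CR/R'\le\frac12$.

Let $\zeta$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$, and be linear in between. With $G$ from Proposition \ref{p:test}, put $F=\zeta(r^*)\,G(\tilde X)$. Since $F$ vanishes with probability at least $\frac12$,
\[
\Var F\ge\tfrac12E[F^2]\ge\tfrac12\varrho\,\bE[G^2;r^*\le R]\ge c\varrho/R .
\]
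The last step uses the Cauchy--Schwarz inequality and $\bP(r^*\le R)\le R$.

Now replace $r^*$ by the maximum of $r(\tilde X_t)$ over finer and finer partitions containing the times of $G$. This gives compactly supported Lipschitz cylinder functions $F^{(j)}$ on $M$ which converge boundedly to $F$. Their gradients are uniformly bounded, and in the rescaled picture
\[
\limsup_j|\np_sF^{(j)}|\le1_{\{r^*\le2R\}}\big(|\np_sG|+1_{\{r^*\ge R\}}|G|\big).
\]
Returning to the metric $g$ multiplies squared gradients by $\ell^{-2}$. The original times before $T/2$ correspond to $s<0$, where the gradient does not depend on $s$. Proposition \ref{p:test} therefore gives $\limsup\cE(F^{(j)})\le C\varrho\,\ell^{-2}\eps^{1/14}$. Hence
\[
\gap(M,x,T)\le CR\,\ell^{-2}\eps^{1/14}\le\delta^{1/15}
\]
for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:nogap}}

\noindent\textbf{Proof of (N3).} By scaling, $\gap(\cC_1,o,T)=\gap(\cC_\delta,o,1)$ with $\delta=T^{-1/2}$, where $o$ is the tip. So the upper bound follows from Proposition \ref{p:transplant}. The lower bound follows from (S2), since $0\le\Ric\le2$ on $\cC_1$.\\

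\noindent\textbf{Proof of (N2).} Extend the concave profile $\delta\tanh(r/\delta)$ from $[0,1]$ to a concave profile that closes up smoothly. This gives a rotationally symmetric sphere of nonnegative curvature. Apply Proposition \ref{p:transplant} with $x=o$, and let $\delta\to0$.\\

\noindent\textbf{Proof of (N1).} For $\delta_j=e^{-j}$, $j\geq1$, choose a rotationally symmetric metric $dr^2+w_j(r)^2d\theta^2$ with
\[
w_j=\delta_j\tanh(r/\delta_j)\ \text{ for }r\le1,\qquad w_j=r-r_j+1\ \text{ for }r\ge r_j .
\]
We can do this with $r_j\le Cj$ and with the first two derivatives of $\log w_j$ bounded on $[1,\infty)$, uniformly in $j$. The curvature $-(\log w_j)''-((\log w_j)')^2$ is then bounded below uniformly in $j$. The region $\{r\ge r_j\}$ is isometric to the exterior of the Euclidean unit disc.

In the flat plane, replace the unit disc centred at $(4j,0)$ by the region $\{r\le r_j\}$ of the $j$th metric, for every $j$. The result is a smooth complete surface $M$ with curvature bounded below. For any $x\in M$, the distance from $x$ to the $j$th tip is $O(j)$, and so is less than $\log^2(1/\delta_j)=j^2$ for large $j$. By Proposition \ref{p:transplant}, $\gap(M,x,T)\le e^{-j/15}$ for all large $j$. Hence $\gap(M,x,T)=0$ for every $x$ and $T$.

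This conclusion is invariant under scaling, so the lower curvature bound can be made equal to $-\kappa$. For $n>2$, take the product with a flat torus and use test functions depending only on the first factor. \qed

\end{document}
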